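\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ML}{\mathrm{ML}}

\title[Lonely runners with arbitrary radii]{Lonely runners with arbitrary radii and the sharp overlap of Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Give each member $v$ of a finite set of positive integers its own radius $\delta_v\le1/3$. We prove that there is an absolute constant $c>0$ such that, if $\sum\delta_v\le(1+c)/2$, then $\|vt\|>\delta_v$ holds for all $v$ on a set of $t\in\R/\Z$ of measure at least $c$. The case of equal radii is the theorem of Hu and Jing. More generally, the union bound for the Bohr sets $\{t:\|vt\|\le\delta_v\}$ is wasteful at every density. If their total measure, with the largest set left out, is $\lambda$, then it loses at least
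\[
\exp\Big(-\frac{\pi/2+o(1)}{\lambda}\Big)\qquad(\lambda\to0),
\]
and the constant $\pi/2$ is best possible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The lonely runner conjecture goes back to Wills~\cite{Wills} and Cusick~\cite{Cusick}. Its history and its many reformulations are surveyed in~\cite{PSsurvey}. Write $\T=\R/\Z$, let $\mu$ be Lebesgue measure on $\T$, and let $\|x\|$ be the distance from $x$ to $\Z$. The conjecture predicts that every set $V$ of $n$ positive integers satisfies
\[
\ML(V):=\max_{t\in\T}\min_{v\in V}\|vt\|\ge\frac1{n+1}.
\]
Since the Bohr set $B(v;\delta)=\{t\in\T:\|vt\|\le\delta\}$ has measure $2\delta$, the union bound yields $\ML(V)\ge1/2n$.

The first improvements, including that of Perarnau and Serra~\cite{PS}, gained terms of order $n^{-2}$. Tao~\cite{Tao} increased the gain by nearly a factor $\log n$, and Bedert~\cite{Bedert} raised it to $n^{-5/3-o(1)}$. Hu and Jing~\cite{HJ} recently gained a constant factor: for an absolute $c>0$ and all $n\ge2$,
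\begin{equation}\label{eq:HJ}
\ML(V)>\frac{1+c}{2n}.
\end{equation}
They showed that Bohr sets of a common radius and of total measure one always overlap by a fixed amount.

In this paper we remove both restrictions, the common radius and the total measure one, and we determine the least possible overlap in the limit of small measure. Lonely runners with individual radii were studied by Jensen~\cite{Jensen}, who settled the case of two speeds. Our first result beats the union bound for any number of speeds.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Let $V\subset\N$ be finite, and let the radii $0<\delta_v\le1/3$ satisfy $\sum_{v\in V}\delta_v\le(1+c)/2$. Then
\[
\mu\{t\in\T:\|vt\|>\delta_v\text{ for every }v\in V\}\ge c.
\]
\end{theorem}

Taking all $\delta_v$ equal recovers \eqref{eq:HJ}, together with the measure bound proved in~\cite{HJ}.

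Theorem~\ref{thm:main} follows from a stronger result. By a \emph{family} we mean a finite set $V\subset\N$ equipped with radii $0<\delta_v<1/2$. Put
\[
w(V)=\sum_{v\in V}2\delta_v-\mu\Big(\bigcup_{v\in V}B(v;\delta_v)\Big),
\qquad
\lambda(V)=\sum_{v\in V}2\delta_v-\max_{v\in V}2\delta_v.
\]
Thus $w(V)$ is the amount lost in the union bound. The largest term is omitted from $\lambda(V)$ because a single Bohr set has no overlap.

For $\lambda>0$, let $W(\lambda)$ be the infimum of $w(V)$ over families with $\lambda(V)\ge\lambda$, and let $W_{=}(\lambda)$ be the same infimum over families with equal radii. To describe the limit of many runners, we also set
\[
W_\infty(\lambda)=\liminf_{n\to\infty}\ \inf\{w(V):|V|=n,\ \delta_v=\lambda/2n\text{ for all }v\}.
\]
For large $n$, the measure bound of Hu and Jing is the statement $W_\infty(1)>0$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that every family with at least two speeds satisfies
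\begin{equation}\label{eq:overlap}
\mu\Big(\bigcup_{v\in V}B(v;\delta_v)\Big)\le\sum_{v\in V}2\delta_v-e^{-C/\lambda(V)}.
\end{equation}
Moreover, as $\lambda\to0$,
\[
\log\frac1{W(\lambda)}\sim\frac{\pi}{2\lambda},\qquad
\log\frac1{W_{=}(\lambda)}\sim\frac1\lambda,\qquad
\log\frac1{W_\infty(\lambda)}\sim\frac{e^{-\gamma}}\lambda,
\]
where $\gamma$ is Euler's constant.
\end{theorem}

The three constants are attained, respectively, by the primes with radii following an ellipse, by the primes with equal radii, and by the integers without small prime factors.

One consequence is that any positive proportion of the runners already produces the gain in \eqref{eq:HJ}. Suppose that at least $\max\{2,\alpha n\}$ of $n$ runners have positions $vt$ with distinct $v\in\N$, and that the positions of the others are arbitrary measure-preserving functions of $t$. By \eqref{eq:overlap}, at some time all $n$ runners are farther than $(1+\frac12e^{-2C/\alpha})/2n$ from the origin.

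The hypotheses of Theorem~\ref{thm:main} are needed. The bound $1/3$ can be replaced by any constant below $1/2$, with a different $c$, but not by $1/2$ itself. The theorem also becomes false if the runners may start at different points. Examples are given at the end of the paper. We do not compute $c$ or $C$. In particular, we claim no better numerical constant in \eqref{eq:HJ}, and the conjectured bound $1/(n+1)$ is beyond our method.

\subsection*{Organization}
Section~\ref{sec:setup} introduces the notation and outlines the argument. Section~\ref{sec:pairs} collects elementary facts about the two types of overlap, and Section~\ref{sec:spill} proves a multiplicative spillover inequality. Section~\ref{sec:box} finds the sharp constants for a family lying in a rational box. Sections~\ref{sec:conc} and~\ref{sec:extract} show that a family with little overlap lies almost entirely in one such box. Section~\ref{sec:proof} completes the proofs.

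\section{Proof setup and overview}\label{sec:setup}

Implied constants are absolute unless a subscript says otherwise. The letter $p$ denotes a prime, $\nu_p$ is the $p$-adic valuation, and $\langle x\rangle$ is the representative of $x\in\T$ in $[-1/2,1/2)$. Integrals without a stated domain are taken over $\T$.

Fix a family $V$. Its subsets inherit the radii. The \emph{mass} of a speed, of a set $U\subseteq V$, and of a set of ordered pairs $E\subseteq V\times V$ are
\[
m_v=2\delta_v,\qquad m(U)=\sum_{u\in U}m_u,\qquad m(E)=\sum_{(u,v)\in E}m_um_v.
\]
Whenever a pair $(u,v)$ is under discussion, $u/v=a/b$ is its ratio in lowest terms. Its \emph{height} and \emph{weighted height} are
\[
H(u,v)=\max\{a,b\},\qquad X(u,v)=b\delta_u+a\delta_v.
\]

We will enlarge all radii by a real factor $k\ge1$, always subject to $k\delta_v<1/2$ for every $v$. Put
\[
V_k(t)=\{v\in V:\|vt\|\le k\delta_v\},\qquad N_k(t)=|V_k(t)|.
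\]
Then $w(V)=\int(N_1-1)_+$, so $w$ cannot increase when we pass to a subset.

The set $B(v;k\delta_v)$ consists of $v$ disjoint intervals with \emph{centers} $i/v$. If $v\in V_k(t)$, the interval containing $t$ has center $t-\langle vt\rangle/v$. For $u,v\in V_k(t)$, define
\[
j_{uv}(t)=a\langle vt\rangle-b\langle ut\rangle.
\]
This is an integer because $av=bu$, and it vanishes exactly when the two centers coincide. Following~\cite{HJ}, we speak of a \emph{Type I} overlap if $j_{uv}(t)=0$ and of a \emph{Type II} overlap otherwise. Let
\[
\Pi_k(t)=\{(u,v)\in V_k(t)^2:j_{uv}(t)\ne0\},\qquad Q(V)=\int|\Pi_1|.
\]

We must show that $w(V)\le e^{-\ell}$ forces $\lambda(V)\le(\pi/2+o(1))/\ell$. There are three steps.

The first step is to show that $Q(V)$ is small. The danger is that many pairs may meet on a tiny set of very crowded times. Hu and Jing handle this by dilating each interval about its center until the total length exceeds one. Their calculation gives no information when the mass is small. We dilate time instead. The map $t\mapsto pt$ sends a crowded time to a time that is crowded at the larger radii, and it multiplies $j_{uv}$ by $p$. Different primes therefore produce essentially different overlaps, and a variance estimate leaves little room for them. This gives $Q(V)\ll w(V)^{1/5}$ whenever $m(V)\le1$. Hence almost all pairs satisfy $X(u,v)\le1+o(1)$.

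The second step places almost all of the mass in a single rational box. We use the method of Koukoulopoulos and Maynard~\cite{KM}, as simplified by Green and Walker~\cite{GW} and, for weighted sets, by Hauke-Treuer, Vazquez and Walker~\cite{HVW}. The weighted estimates in \cite{KM,HVW} rely on a damping factor such as $\varphi(v)/v$, which is absent here. The smallness of the Type I overlap takes its place. The idea of retaining a large part of the family by penalizing loss of size is from~\cite[Section~7]{HJ}.

The last step takes place inside the box. The smallness of the Type I overlap lets us attach to the speeds distinct integers $r_u$ without prime factors below $e^{(1-o(1))\ell}$. The bound on $X$ then controls the determinants of the vectors $(\pm r_u,\pm\delta_u)$. The Blaschke--Santal\'o inequality bounds the area of their convex hull, and this is the source of $\pi/2$.

\section{Nested intervals and pair intersections}\label{sec:pairs}

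\subsection{Type I overlaps}
Order $V$ so that $\delta_v/v$ is nonincreasing. Let $\theta_v$ be the proportion of the centers of $v$ that are also centers of an earlier speed, and put $R(V)=\sum_v\theta_vm_v$. Let $M_k(t)$ be the number of different centers among the $N_k(t)$ intervals containing $t$. At each center, the earliest interval contains all the others. Therefore
\begin{equation}\label{eq:M}
\int M_k=k\big(m(V)-R(V)\big).
\end{equation}
The union of the Bohr sets is $\{M_1\ge1\}$, and $M_1\le1$ almost everywhere if $Q(V)=0$. It follows that
\begin{equation}\label{eq:R}
R(V)\le w(V),\qquad\text{with equality if }Q(V)=0.
\end{equation}

Call a set of speeds \emph{$\varepsilon$-sparse} if it can be ordered so that each member shares at most a proportion $\varepsilon$ of its centers with its predecessors. Subsets of an $\varepsilon$-sparse set are $\varepsilon$-sparse. By \eqref{eq:R}, deleting the speeds with $\theta_v>\varepsilon$ costs mass at most $w(V)/\varepsilon$ and leaves an $\varepsilon$-sparse set.

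\begin{lemma}\label{lem:sparse}
Let $U$ be $\varepsilon$-sparse, with $0<\varepsilon\le1/2$.
\begin{enumerate}[\rm(i)]
\item Distinct $u,v\in U$ satisfy $H(u,v)\ge1/\varepsilon$.
\item Suppose that each $u\in U$ is written as $u=\xi u_1/u_2$, where $\xi>0$ is a fixed rational, $u_1,u_2\in\N$ and $u_1\le A$. Then there is $U_0\subseteq U$ with
\[
|U_0|\le A,\qquad\sum_{u\in U\setminus U_0}\frac1{u_2}\le2\varepsilon A.
\]
In particular, $\sum_{u\in U}1/u_2\le2A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The speeds $u$ and $v$ have $\gcd(u,v)$ centers in common, which proves (i).

For (ii), fix a numerator $u_1$ that occurs. Among the speeds with this numerator, let $u^*$ be the last and let $U'$ consist of the others. The number $q=\xi u_1$ is an integer. We identify the point $i/q$ with $i\in\Z/q\Z$. The centers of a speed $q/u_2$ are then the multiples of $u_2$, and they have density $1/u_2$.

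Let $S$ be the set of all centers of members of $U'$, and let $\rho$ be its density. Sparseness gives $\rho\ge(1-\varepsilon)\sum_{u\in U'}1/u_2$. If $i$ is uniform in $\Z/q\Z$, then $u_2^*i$ is a uniformly chosen center of $u^*$. It lies in $S$ whenever $i$ does, since $S$ is a union of subgroups. Hence $\rho\le\varepsilon$, and so $\sum_{u\in U'}1/u_2\le2\varepsilon$. Now let $U_0$ consist of the speeds $u^*$, one for each numerator.
\end{proof}

\subsection{Type II overlaps}
The next lemma adapts the Riemann sum computation of \cite[Lemma~3.3]{HJ} to unequal radii. Exact formulas for the intersection of two Bohr sets appear in \cite{PS,Jensen}.

\begin{lemma}\label{lem:pair}
Let $u,v\in V$ be distinct, and write $q(u,v)$ for the measure of $\{t:(u,v)\in\Pi_1(t)\}$.
\begin{enumerate}[\rm(i)]
\item For every $d\in\N$,
\[
\mu\{t:(u,v)\in\Pi_k(t),\ d\mid j_{uv}(t)\}\le k^2m_um_v/d.
\]
\item If $X(u,v)\le1$, then $q(u,v)=0$. If $X(u,v)\ge1+\varepsilon$ with $0<\varepsilon\le1$, then $q(u,v)\ge\varepsilon^2m_um_v/8$.
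\item We have $\mu(B(u;\delta_u)\cap B(v;\delta_v))\ge m_um_v/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\gcd(u,v)$ preserves $\mu$, so we may take $u=a$ and $v=b$. For real $t$, the integers $h=at-\langle at\rangle$ and $h'=bt-\langle bt\rangle$ satisfy $bh-ah'=j_{uv}(t)$. For a given $j\in\Z$, the solutions of $bh-ah'=j$ form one orbit under translation by $(a,b)$, which corresponds to $t\mapsto t+1$. Fix one solution and substitute $y=b(at-h)$. This shows that the set of $t\in\T$ with $u,v\in V_k(t)$ and $j_{uv}(t)=j$ has measure $f_k(j)$, where
\[
f_k(x)=\frac1{ab}\big|\{y\in\R:|y|\le kb\delta_u,\ |x+y|\le ka\delta_v\}\big|.
\]
Let $\zeta,\zeta'$ be independent and uniform on $[-kb\delta_u,kb\delta_u]$ and $[-ka\delta_v,ka\delta_v]$. Then $f_k$ is $k^2m_um_v$ times the density of $\zeta+\zeta'$. It is even, it is nonincreasing on $[0,\infty)$, and it vanishes for $|x|\ge kX(u,v)$.

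Parts (i) and (iii) follow from
\[
2\sum_{i\ge1}f_k(di)\le\frac1d\int_\R f_k,\qquad
\sum_{j\ge0}f_1(j)\ge\int_0^\infty f_1.
\]
For (ii), take $k=1$. We have $q(u,v)=2\sum_{j\ge1}f_1(j)$, which is zero if $X(u,v)\le1$. In general it is at least $2m_um_v\,\mathbb P(\zeta+\zeta'\ge1)$. Each of $\zeta,\zeta'$ exceeds $1/(1+\varepsilon)$ times its maximum with probability at least $\varepsilon/4$. If both do and $X(u,v)\ge1+\varepsilon$, then $\zeta+\zeta'\ge1$.
\end{proof}

On $B(v;\delta_v)$, the function $(N_1-1)_+$ counts the other Bohr sets containing the point. Part (iii) therefore shows that
\begin{equation}\label{eq:atoms}
m_v\lambda(V)\le2w(V)\qquad\text{for every }v\in V.
\end{equation}

\section{Multiplication by primes and interval multiplicities}\label{sec:spill}

We now bound $Q=Q(V)$ in terms of $w=w(V)$. In the two lemmas below, $k\ge1$ satisfies $km_v<1$ for all $v$, and
\[
L=2k^3,\qquad\Omega=\{t\in\T:N_k(t)\ge L\}.
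\]
The first lemma says that, at the enlarged radii, the uncrowded times already use up almost all available Type II overlap.

\begin{lemma}\label{lem:crowd}
If $m(V)\le1$ and $w\le1/k$, then $\int_\Omega|\Pi_k|\le5k$.
\end{lemma}

\begin{proof}
Put $x=km(V)\le k$. Lemma~\ref{lem:pair}(i) gives $\int|\Pi_k|\le x^2$. Pointwise we have $M_k^2\le|\Pi_k|+M_k$, so $\int M_k^2\le2k^2$. By Markov's inequality, $\mu(\Omega)\le k/L=1/(2k^2)$. The Cauchy--Schwarz inequality now gives $\int_\Omega M_k\le1$. Together with \eqref{eq:M} and \eqref{eq:R}, this yields
\[
y:=\int_{\T\setminus\Omega}M_k\ge x-kw-1\ge x-2.
\]
Applying Cauchy--Schwarz once more, we obtain
\[
\int_{\T\setminus\Omega}|\Pi_k|\ge y^2-k\ge2xy-x^2-k\ge x^2-5k.
\]
Subtract this from $\int|\Pi_k|\le x^2$.
\end{proof}

The second lemma carries overlap at the original radii into $\Omega$. As in the pre-jumps of \cite{BGGST}, we use the fact that certain translations of time do not move the runners whose speeds have a common divisor.

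\begin{lemma}\label{lem:transport}
For every prime $p\le k$,
\[
\int_\Omega\#\{(u,v)\in\Pi_k(t):p\mid j_{uv}(t)\}\,dt\ge p\,(Q-Lw).
\]
\end{lemma}

\begin{proof}
For distinct $u,v$, let $P$ be the largest power of $p$ dividing both. Let $G_{uv}$ be the set of $t$ such that $(u,v)\in\Pi_1(t)$ and at least $L$ members of $V_1(t)$ are divisible by $P$.

Call $x\in V_1(t)$ \emph{exceptional} if fewer than $L$ members of $V_1(t)$ have $p$-adic valuation at least $\nu_p(x)$. By considering an exceptional speed of least valuation, we see that there are fewer than $L$ of them. If $(u,v)\in\Pi_1(t)$ and $t\notin G_{uv}$, then both $u$ and $v$ are exceptional. There are at most $L(N_1(t)-1)_+$ such pairs, and hence
\begin{equation}\label{eq:G}
\sum_{u\ne v}\mu(G_{uv})\ge Q-Lw.
\end{equation}

Fix $u,v$. The definition of $G_{uv}$ involves only speeds divisible by $P$, so $G_{uv}=\{t:Pt\in G\}$ for some finite union of intervals $G\subseteq\T$. One of $u/P$ and $v/P$ is coprime to $p$, say the first. Every $s\in G$ satisfies $\|(u/P)s\|\le\delta_u<1/(2p)$, so two distinct points of $G$ cannot differ by a multiple of $1/p$. Multiplication by $p$ is thus injective on $G$, and the set
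\[
G'_{uv}=\{t':Pt'\in pG\}
\]
has measure $p\mu(G)=p\mu(G_{uv})$.

Let $t'\in G'_{uv}$, and choose $t\in G_{uv}$ with $Pt'=pPt$. Every $x\in V_1(t)$ divisible by $P$ satisfies $\langle xt'\rangle=p\langle xt\rangle$, and so belongs to $V_k(t')$. Therefore $t'\in\Omega$ and $j_{uv}(t')=pj_{uv}(t)\ne0$. Summing over $(u,v)$ and using \eqref{eq:G} completes the proof.
\end{proof}

\begin{proposition}[Multiplicative spillover inequality]\label{prop:spill}
Every family with $m(V)\le1$ satisfies $Q(V)\ll w(V)^{1/5}$.
\end{proposition}

\begin{proof}
We may assume $|V|\ge2$, so that $w>0$. Since $Q\le1$, we may also assume that $k=w^{-1/4}$ is large. If some $m_v\ge1/k$, then \eqref{eq:atoms} gives
\[
Q\le\sum_{u\ne v}m_um_v\le2\lambda(V)\le4w^{3/4}.
\]
Otherwise both lemmas apply.

Let $\mathcal P$ be the set of primes in $(k/2,k]$. Then $\sum_{p\in\mathcal P}p\gg k^2/\log k$ and $\sum_{p\in\mathcal P}1/p\le1$. For $j\ne0$, let $\omega(j)$ count the primes of $\mathcal P$ dividing $j$. With $s=\lceil\log k\rceil$, we have
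\[
\omega(j)\le s+\binom{\omega(j)}{s+1}.
\]
The binomial coefficient counts the divisors $d$ of $j$ that are products of $s+1$ distinct primes of $\mathcal P$. The sum of $1/d$ over all such products is at most $1/(s+1)!\le1/k$. We sum Lemma~\ref{lem:transport} over $\mathcal P$, and bound the two resulting terms by Lemma~\ref{lem:crowd} and Lemma~\ref{lem:pair}(i):
\[
(Q-Lw)\sum_{p\in\mathcal P}p\le\int_\Omega\sum_{(u,v)\in\Pi_k(t)}\omega(j_{uv}(t))\,dt\le5ks+k.
\]
As $Lw=2/k$, it follows that $Q\ll(\log k)^2/k\ll w^{1/5}$.
\end{proof}

\section{Rational boxes and the sharp mass bound}\label{sec:box}

We need a weighted version of the rational boxes of \cite{HJ}. Let $T\ge2$. A set $U\subseteq V$ is a \emph{$T$-block}, with \emph{base} $\xi\in\mathbb Q_{>0}$ and \emph{length} $A\ge1$, if every $u\in U$ satisfies
\[
u=\xi\frac{u_1}{u_2},\qquad u_1\le A,\qquad u_2\le T,\qquad\frac1{TA}\le m_u\le\frac TA
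\]
for some positive integers $u_1,u_2$, not necessarily coprime.

From now on $\ell$ is a large parameter. We treat three cases together by setting
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}
\pi/2&\text{for arbitrary radii},\\
1&\text{for equal radii},\\
e^{-\gamma}&\text{for equal radii not exceeding }\exp(-e^\ell).
\end{cases}
\end{equation}

Two known results enter the proof. Let $\Phi(x,z)$ count the positive integers up to $x$ with no prime factor at most $z$. Fan~\cite{Fan} proved that
\begin{equation}\label{eq:Fan}
\Phi(x,z)<x/\log z\qquad(1<z\le x).
\end{equation}
The Blaschke--Santal\'o inequality~\cite{Santalo} states that an origin-symmetric convex body $K\subset\R^2$ and its polar body $K^\circ$ have areas satisfying $|K||K^\circ|\le\pi^2$.

\begin{proposition}\label{prop:box}
Fix $C\ge1$, and let $U$ be an $\ell^C$-block. Suppose that $U$ is $\ell^2e^{-\ell}$-sparse, that $m_u\le\ell^{-2}$ for all $u\in U$, and that the pairs in $U\times U$ with $X>1+1/\ell$ have mass at most $e^{-\ell/6}$. Then
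\[
m(U)\le\frac{\kappa+o_C(1)}{\ell}\qquad(\ell\to\infty).
\]
\end{proposition}

\begin{proof}
Put
\[
T=\ell^C,\qquad y=\ell^2T,\qquad z=\frac{e^\ell}{2y^2}.
\]
Then $\log z\sim\ell$, and $z>y$ for large $\ell$. We will discard speeds three times, losing mass at most $\ell^{-2}$ each time.

We first attach a rough number to each speed. This refines the smooth and rough decomposition of \cite[Lemma~5.1]{HJ} by means of a factorization used by Erd\H os~\cite{Erdos}. List the prime factors of $u_1$ in nondecreasing order, with multiplicity. Let $s_u$ be the longest initial product not exceeding $yz$, and write $u_1=s_ur_u$. Then
\begin{equation}\label{eq:ratio}
\frac uv=\frac{s_ur_uv_2}{s_vr_vu_2}.
\end{equation}
If $r_u=r_v$, then $H(u,v)\le yzT=e^\ell/(2\ell^2)$, and Lemma~\ref{lem:sparse}(i) forces $u=v$. So the $r_u$ are distinct.

Discard the speeds with $r_u<A/y$, whose mass is at most $T/y=\ell^{-2}$. Discard also the speed with $r_u=1$, if it is still present. Every remaining speed has $s_u\le y$. By the maximality of $s_u$, all prime factors of $r_u$ then exceed $z$.

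The number of remaining pairs with $\gcd(r_u,r_v)>1$, diagonal pairs included, is at most $\sum_{p>z}(A/p)^2\le2A^2/z$. Their mass is at most $2T^2/z\le e^{-\ell/6}$. For any other pair, \eqref{eq:ratio} shows that $r_u\mid a$ and $r_v\mid b$, because $s_u,s_v,u_2,v_2$ are all smaller than $z$. Consequently
\begin{equation}\label{eq:most}
r_v\delta_u+r_u\delta_v\le1+1/\ell
\end{equation}
outside a set of pairs of mass at most $2e^{-\ell/6}$.

Next we pass from most pairs to all pairs. The $r_u$ vary by a factor of at most $y$, and the $\delta_u$ by a factor of at most $T^2$. We can therefore split the speeds into $O_C(\ell^2\log^2\ell)\le\ell^3$ classes, on each of which both quantities vary by a factor of at most $1+1/\ell$. Discard the classes of mass less than $\ell^{-5}$, and let $U'$ be what is left. Then $m(U')\ge m(U)-3\ell^{-2}$, and we may assume that $U'$ is nonempty. The product of two surviving classes, equal or not, has mass at least $\ell^{-10}>2e^{-\ell/6}$, so it contains a pair satisfying \eqref{eq:most}. Hence
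\begin{equation}\label{eq:det}
r_v\delta_u+r_u\delta_v\le\Theta:=(1+1/\ell)^3\qquad\text{for all }u,v\in U'.
\end{equation}

For $h>0$, let $x(h)$ be the largest $r_u$ with $u\in U'$ and $\delta_u\ge h$, or zero if there is none. Since the $r_u$ are distinct, \eqref{eq:Fan} gives
\begin{equation}\label{eq:layers}
m(U')=2\int_0^\infty\#\{u\in U':\delta_u\ge h\}\,dh\le\frac2{\log z}\int_0^\infty x(h)\,dh.
\end{equation}
Let $K$ be the convex hull of the points $(\pm r_u,\pm\delta_u)$ with $u\in U'$. Its area is at least $4\int_0^\infty x(h)\,dh$. By \eqref{eq:det} and bilinearity, any two vectors of $K$ have determinant at most $\Theta$. The rotation of $K$ through a right angle is thus contained in $\Theta K^\circ$, and so
\[
|K|^2\le\Theta^2|K||K^\circ|\le\pi^2\Theta^2.
\]
Now \eqref{eq:layers} gives $m(U')\le\pi\Theta/(2\log z)$, which settles the first case.

Suppose that all radii equal $\delta$, and let $x=\max_{u\in U'}r_u$. Then \eqref{eq:det} with $u=v$ gives $2\delta x\le\Theta$, so
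\[
m(U')\le\Theta\,\Phi(x,z)/x.
\]
The second case follows from \eqref{eq:Fan}. In the third case we have $A\ge1/(2T\delta)$, and therefore $x\ge A/y\ge\exp(e^\ell)/(2Ty)$. Inclusion--exclusion and Mertens' theorem then give
\[
\frac{\Phi(x,z)}x\le\prod_{p\le z}\Big(1-\frac1p\Big)+\frac{2^z}x=\frac{e^{-\gamma}+o_C(1)}\ell.\qedhere
\]
\end{proof}

\section{Valuation concentration}\label{sec:conc}

The following is a weak form of the concentration lemma of Green and Walker~\cite[Lemma~2.1]{GW}. We include a proof for the exponents that we use.

\begin{lemma}\label{lem:conc}
Let $(\alpha_i)$ and $(\alpha'_j)$ be finitely supported probability vectors on $\Z$, and let $p\ge2$. Suppose that a probability measure $\sigma$ on $\Z^2$ satisfies
\[
\sigma(i,j)\le p^{-|i-j|/5}(\alpha_i\alpha'_j)^{3/4}.
\]
Then there is an integer $k$ such that $\sum_{i\ne k,\,j\ne k}\sigma(i,j)\le C_0p^{-6/5}$, where $C_0$ is absolute.
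\end{lemma}

\begin{proof}
Let $x_i=(\alpha_i+\alpha'_i)/2$, choose $k$ with $x_k$ maximal, and write $x_k=1-\eta$. Then
\[
\sum_i\sigma(i,i)\le\sum_ix_i^{3/2}\le x_k^{1/2}\le1-\eta/2.
\]
For each $d\in\Z$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:offcross}
\sum_{i\ne k,\,k-d}(\alpha_i\alpha'_{i+d})^{3/4}\le\Big(\sum_{i\ne k,\,k-d}\frac{\alpha_i+\alpha'_{i+d}}2\Big)^{3/2}\le\eta^{3/2}.
\end{equation}
When $d\ne0$, each of the two omitted terms is at most $(2\eta)^{3/4}$. Hence
\[
\eta/2\le\sum_{i\ne j}\sigma(i,j)\ll p^{-1/5}\eta^{3/4},
\]
and so $\eta\ll p^{-4/5}$. Multiplying \eqref{eq:offcross} by $p^{-|d|/5}$ and summing over $d$ proves the lemma.
\end{proof}

\section{Extracting a rational box of almost full mass}\label{sec:extract}

We first find one block of substantial mass. We then exhaust the family by such blocks and show that they have essentially the same base and length.

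\subsection{Extraction with a mass penalty}

\begin{proposition}\label{prop:extract}
There is an absolute constant $C_1\ge1$ such that the following holds for $0<\beta\le1/2$ and $T=\beta^{-C_1}$. Let $V$ be $(1/T)$-sparse with $m(V)\le1$, and suppose that the set $E_0$ of pairs with $X\le2$ has mass at least $\beta$. Then $V$ contains a $T$-block of mass at least $1/T$.
\end{proposition}

\begin{proof}
We regard a nonempty set $E\subseteq E_0$ as a bipartite graph whose sides $Y$ and $Z$ are its two projections. A prime $p$ is \emph{frozen} in $E$ if $\nu_p$ takes a single value $i_p$ on $Y$ and a single value $j_p$ on $Z$. Define
\[
D(E)=\prod_{p\text{ frozen}}p^{|i_p-j_p|},\qquad
F(E)=\frac{m(E)\,D(E)^{1/5}}{(m(Y)m(Z))^{3/4}}.
\]
Then $F(E_0)\ge\beta$.

Let $p$ be a prime that is not frozen in $E$. Let $\alpha_i$ and $\alpha'_j$ be the proportions of the masses of $Y$ and $Z$ having valuations $i$ and $j$. Let $E_{ij}$ be the set of edges with valuations $(i,j)$, and put $\sigma(i,j)=m(E_{ij})/m(E)$. In a nonempty slice $E_{ij}$, the prime $p$ is frozen, and so is every prime frozen in $E$. Thus $D(E_{ij})\ge p^{|i-j|}D(E)$, and
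\begin{equation}\label{eq:slice}
\sigma(i,j)\le\frac{F(E_{ij})}{F(E)}\,p^{-|i-j|/5}(\alpha_i\alpha'_j)^{3/4}.
\end{equation}
We have $\sum_i(\alpha_i\alpha'_{i+d})^{3/4}\le1$ for each $d$, and $\sum_{d\in\Z}2^{-|d|/5}<15$. Summing \eqref{eq:slice} therefore shows that some slice has $F(E_{ij})\ge F(E)/15$.

Fix $p_0$ with $C_0\sum_{p>p_0}p^{-6/5}\le1/2$. Freezing the primes up to $p_0$ one after another, we obtain $E_1\subseteq E_0$ with $F(E_1)\gg\beta$. From now on, let $E$ maximize $F$ among the nonempty subsets of $E_1$, and write
\[
D=D(E),\qquad\rho=\frac{m(E)}{m(Y)m(Z)}.
\]
Every prime $p$ that is not frozen in $E$ exceeds $p_0$. By maximality and \eqref{eq:slice}, Lemma~\ref{lem:conc} applies to it and provides an integer $k_p$. For frozen $p$, set $k_p=i_p$. Let $E'$ consist of the edges $(u,v)\in E$ such that, for every $p$, at least one of $\nu_p(u),\nu_p(v)$ equals $k_p$. The choice of $p_0$ ensures that $m(E')\ge m(E)/2$.

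Put $\xi=\prod_pp^{k_p}$, and write each vertex as $u=\xi u_1/u_2$ with $\gcd(u_1,u_2)=1$. For $(u,v)\in E'$, the integers $u_1,u_2,v_1,v_2$ are pairwise coprime. Hence $a=u_1v_2$ and $b=u_2v_1$, and the bound $X(u,v)\le2$ gives
\begin{equation}\label{eq:edge}
m_u\le\frac4{u_2v_1},\qquad m_v\le\frac4{u_1v_2}.
\end{equation}
The frozen primes also provide a factorization $D=D_1D_2$ with $D_1\mid v_1$ and $D_2\mid v_2$ for all $v\in Z$.

Starting from $E'$, repeatedly delete any vertex of $Y$ whose neighbors have mass less than $\rho m(Z)/8$, and any vertex of $Z$ whose neighbors have mass less than $\rho m(Y)/8$. The deleted edges have mass at most $m(E)/4$, so a nonempty graph survives. Let $A$ and $A'$ be the largest numerators of surviving vertices in $Y$ and in $Z$.

Let $U$ be the surviving neighborhood of a vertex $v$ with $v_1=A'$. By \eqref{eq:edge} and Lemma~\ref{lem:sparse}(ii),
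\begin{equation}\label{eq:degY}
\frac{\rho m(Y)}8\le m(U)\le\frac4{A'}\sum_{u\in U}\frac1{u_2}\le\frac{8A}{A'}.
\end{equation}
We treat the neighbors of a vertex $u$ with $u_1=A$ in the same way. This time we apply Lemma~\ref{lem:sparse}(ii) with base $\xi D_1/D_2$, numerators $v_1/D_1\le A'/D_1$ and denominators $v_2/D_2$. The result is
\begin{equation}\label{eq:degZ}
\frac{\rho m(Z)}8\le\frac{8A'}{AD}.
\end{equation}
Multiplying the two estimates gives $\rho^2m(Y)m(Z)D\le2^{12}$. Therefore
\[
\beta\ll F(E)=\rho\,(m(Y)m(Z))^{1/4}D^{1/5}\ll\rho^{3/5}(m(Y)m(Z))^{1/20}.
\]
Since $\rho$, $m(Y)$ and $m(Z)$ are at most one, we deduce that $\rho\gg\beta^2$ and $m(Y),m(Z)\gg\beta^{20}$. Then \eqref{eq:degY} gives $m(U)\gg\beta^{22}$, and \eqref{eq:degZ} gives $A'\gg\beta^{22}A$. So, for some $K$ with $1\le K\ll\beta^{-22}$,
\[
m(U)\ge\frac1K,\qquad m_u\le\frac K{Au_2}\quad(u\in U).
\]

Take $C_1$ so large that $T\ge8K^2$. Lemma~\ref{lem:sparse}(ii) provides $U_0\subseteq U$ with $|U_0|\le A$ and $m(U\setminus U_0)\le2K/T$. Within $U_0$, the speeds with $u_2>T$ have mass at most $K/T$, and those with $m_u<1/(TA)$ have mass at most $1/T$. The other members of $U_0$ form a $T$-block, and their mass is at least $1/K-4K/T\ge1/(2K)\ge1/T$.
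\end{proof}

\subsection{Merging the blocks}

\begin{lemma}\label{lem:merge}
Let $U,U'$ be $T$-blocks with bases $\xi,\xi'$ and lengths $A,A'$, and write $\xi/\xi'=r/s$ in lowest terms. If the pairs in $U\times U'$ with $X\le2$ have mass at least $T^{-3}$, then
\[
\max\{r,\ s,\ A/A',\ A'/A\}\le T^{C_2}
\]
for an absolute constant $C_2$.
\end{lemma}

\begin{proof}
Let $S=T^{10}$, and let $\tau$ be the divisor function. Consider the following conditions on positive integers $u_1\le A$ and $v_1\le A'$:
\begin{gather*}
u_1\ge A/S,\qquad v_1\ge A'/S,\\
\gcd(r,v_1)\le S\tau(r),\qquad\gcd(s,u_1)\le S\tau(s),\qquad\gcd(u_1,v_1)\le S.
\end{gather*}
Each of the first four fails for at most $AA'/S$ pairs $(u_1,v_1)$. For the third and fourth, this follows by counting the multiples of each large divisor of $r$ or $s$. The last condition fails for at most $AA'\sum_{d>S}d^{-2}\le2AA'/S$ pairs.

In either block, at most $T$ speeds have a given numerator. The pairs of speeds violating some condition thus have mass at most $6T^4/S<T^{-3}$. We can therefore choose $(u,v)\in U\times U'$ which satisfies all five conditions and has $X(u,v)\le2$.

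For this pair, $u/v=ru_1v_2/(sv_1u_2)$. The greatest common divisor $g$ of the numerator and denominator satisfies
\[
g\le T^2\gcd(r,v_1)\gcd(s,u_1)\gcd(u_1,v_1)\le T^2S^3\tau(rs).
\]
Now $rA/(Sg)\le a\le4/m_v\le4TA'$, and symmetrically for $b$. Hence both $rA/A'$ and $sA'/A$ are at most $4T^{43}\tau(rs)$. Multiplying these bounds and using $\tau(rs)\ll(rs)^{1/4}$, we get $rs\le T^{O(1)}$. The bounds for $A/A'$ and $A'/A$ follow.
\end{proof}

\begin{proposition}\label{prop:single}
Let $\ell$ be large, and let $V$ be $\ell^2e^{-\ell}$-sparse with $m(V)\le1$. Suppose that the pairs with $X>2$ have mass at most $e^{-\ell/6}$. Then $V$ contains an $\ell^{C_3}$-block of mass at least $m(V)-\ell^{-2}$, where $C_3$ is absolute.
\end{proposition}

\begin{proof}
Put $\beta=\ell^{-5}$ and $T=\beta^{-C_1}$. Any subset of $V$ of mass greater than $\ell^{-2}$ satisfies the hypotheses of Proposition~\ref{prop:extract}, because $\ell^{-4}-e^{-\ell/6}\ge\beta$ and $\ell^2e^{-\ell}\le1/T$. We may therefore remove disjoint $T$-blocks $U_1,\dots,U_h$, each of mass at least $1/T$, until mass at most $\ell^{-2}$ is left. If $h=0$, the empty block suffices.

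Otherwise, let $\xi$ and $A$ be the base and length of $U_1$. For each $i$, the pairs in $U_1\times U_i$ with $X\le2$ have mass at least $T^{-2}-e^{-\ell/6}\ge T^{-3}$, so Lemma~\ref{lem:merge} applies. In its notation, each $v\in U_i$ equals $\xi(sv_1)/(rv_2)$. It follows that $\bigcup_iU_i$ is a $T^{3C_2+1}$-block with base $\xi$ and length $T^{2C_2}A$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The preceding sections combine into the following estimate, in which $\kappa$ is given by \eqref{eq:kappa}.

\begin{proposition}\label{prop:final}
If $w(V)\le e^{-\ell}$, then $\lambda(V)\le(\kappa+o(1))/\ell$ as $\ell\to\infty$, uniformly in $V$.
\end{proposition}

\begin{proof}
Since $\kappa>1/2$, we may assume $\lambda(V)\ge1/(2\ell)$. Then \eqref{eq:atoms} gives $m_v\le4\ell e^{-\ell}\le\ell^{-2}$ for all $v$.

Let $V'\subseteq V$ have mass at most one. By Lemma~\ref{lem:pair}(ii) and Proposition~\ref{prop:spill}, the pairs of $V'$ with $X>1+1/\ell$ have mass at most
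\[
8\ell^2Q(V')\ll\ell^2e^{-\ell/5},
\]
which is less than $e^{-\ell/6}$ for large $\ell$. Diagonal pairs do not contribute, as $X(v,v)<1$. After deleting mass at most $\ell^{-2}$, the set $V'$ becomes $\ell^2e^{-\ell}$-sparse. Propositions~\ref{prop:single} and~\ref{prop:box} now give
\[
m(V')\le(\kappa+o(1))/\ell.
\]
If $m(V)>1$, we could choose $V'$ with mass in $[1/2,1]$, contradicting this bound. So we may take $V'=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $0<\varepsilon<1/2$, let $\lambda$ be small, and put $\ell=(\kappa+\varepsilon)/\lambda$. By Proposition~\ref{prop:final}, a family with $w(V)\le e^{-\ell}$ has
\[
\lambda(V)\le\frac{\kappa+\varepsilon/2}{\kappa+\varepsilon}\,\lambda.
\]
This is impossible for the families defining $W(\lambda)$ and $W_=(\lambda)$, with $\kappa=\pi/2$ and $\kappa=1$ respectively. For large $n$ it is also impossible, with $\kappa=e^{-\gamma}$, for the families defining $W_\infty(\lambda)$. Indeed, these have $\lambda(V)=(1-1/n)\lambda$, and their radii tend to zero. In each case the relevant function is therefore at least $\exp(-(\kappa+\varepsilon)/\lambda)$.

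For the matching upper bounds, put $z=\exp((\kappa-\varepsilon)/\lambda)$. In each of the three examples below, all pairs have $X\le1$. So $Q(V)=0$ by Lemma~\ref{lem:pair}(ii), and $w(V)=R(V)$ by \eqref{eq:R}.

For $W$, let $V$ be the set of primes $p<z$, with
\[
\delta_p=\frac1z\sqrt{1-\frac{p^2}{z^2}}.
\]
The Cauchy--Schwarz inequality gives $p'\delta_p+p\delta_{p'}\le1$. By the prime number theorem,
\[
\lambda(V)=\frac{2+o(1)}{\log z}\int_0^1\sqrt{1-x^2}\,dx=\frac{\pi/2+o(1)}{\log z}\ge\lambda.
\]
Distinct primes share only the center $0$, so $R(V)\le\frac2z\sum_{p<z}\frac1p=z^{-1+o(1)}$.

For $W_=$, take the primes below $z$ with the common radius $1/(2z)$. Then $\lambda(V)=(1+o(1))/\log z\ge\lambda$, and again $R(V)\le z^{-1+o(1)}$.

For $W_\infty$, Mertens' theorem gives $\prod_{p\le z}(1-1/p)>\lambda$. For large $n$, we may thus choose a set $V$ of $n$ integers up to $A=n/\lambda$ with no prime factor at most $z$. Their common radius is $\lambda/2n=1/(2A)$. A center $i/v$ with $\gcd(i,v)=1$ belongs to no smaller speed, so $\theta_v\le\sum_{p\mid v}1/p$. Hence
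\[
R(V)\le\frac1A\sum_{p>z}\frac1p\cdot\frac Ap\le\frac2z.
\]
Letting $\varepsilon\to0$ proves the three asymptotic formulas.

It remains to prove \eqref{eq:overlap}. There is $\lambda_0>0$ such that $W(\lambda)\ge e^{-2/\lambda}$ for $\lambda\le\lambda_0$. If $\lambda_0<\lambda(V)\le2$, then $w(V)\ge W(\lambda_0)\ge e^{-2/\lambda_0}$. If $\lambda(V)>2$, then $w(V)\ge m(V)-1>1$. Thus $C=\max\{2,4/\lambda_0\}$ works in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\min\{1/6,e^{-6C}/2\}$, with $C$ as in \eqref{eq:overlap}. The set in the theorem has measure $1-m(V)+w(V)$. This is at least $1/6$ if $m(V)\le5/6$. Otherwise $\lambda(V)\ge5/6-2/3=1/6$, so $w(V)\ge e^{-6C}\ge2c$. Since $m(V)\le1+c$, the measure is again at least $c$.
\end{proof}

We close with three examples showing the limits of Theorem~\ref{thm:main}.

First, the radii must stay away from $1/2$. The sets $B(1;\frac12-\varepsilon)$ and $B(2;2\varepsilon)$ cover $\T$, and their radii sum to $\frac12+\varepsilon$.

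Second, the common starting point cannot be dropped. Let $r\ge3$. For $1\le i\le r$, the union of the intervals $[h/2^r,(h+1)/2^r]$ with $h\equiv2^{i-1}\pmod{2^i}$ is a translate of $B(2^{r-i};2^{-i-1})$. These sets cover everything outside $[0,2^{-r}]$, and a translate of $B(3;3\cdot2^{-r-1})$ covers that interval. The speeds are distinct, the radii are at most $1/4$, and their sum is only $\frac12+2^{-r}$. For the shifted problem with equal radii, see~\cite{Poliakova}.

Third, the sum $(1+c)/2$ cannot be raised to the value $1$ that the lonely runner conjecture might suggest. Every unimodular lattice in $\R^2$ has a nonzero vector of squared length at most $2/\sqrt3$. Apply this to the lattice $\{(v/A,A(vt-h)):v,h\in\Z\}$, where $A$ is a large integer. It follows that the Bohr sets with radii $\delta_v=A^{-1}(2/\sqrt3-v^2/A^2)^{1/2}$, taken over those $v\ge1$ for which this is real, cover $\T$. The sum of these radii tends to $\pi/(2\sqrt3)<0.907$.

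\end{document}
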